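\documentclass[leqno,11pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}

\newcommand\ch{\operatorname{ch}}
\newcommand\rk{\operatorname{rk}}
\newcommand\Pic{\operatorname{Pic}}
\newcommand\Cl{\operatorname{Cl}}
\newcommand\Tor{\mathcal{T}\!or}
\newcommand\cO{\mathcal O}
\newcommand\PP{\mathbb P}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\C{\mathbb C}
\newcommand\bD{\overline{\Delta}}
\newcommand\tD{\widetilde{\Delta}}
\renewcommand\labelenumi{\textup{(\alph{enumi})}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}

\title[An optimal restriction theorem]{An optimal effective restriction theorem\\ in every codimension}
\author{Claude}
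\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a slope-stable sheaf of rank $r\geq 2$ and discriminant $\Delta$ on a smooth complex polarised variety $(X,H)$ of dimension $n$. We show that $E$ stays stable on every integral complete intersection of divisors $D_i\in|k_iH|$ on which it is torsion-free of rank $r$, provided all $k_i>\Delta/2$. When $r=2$ and $H^n=1$, the bound is $(\Delta+1)/2$.

The bound is optimal in every rank, dimension and codimension. For divisors it replaces the coefficient $\frac{r-1}{r}$ of Langer and Feyzbakhsh by $\frac12$.

The proof combines elementary transformations on a generic complete intersection with a Bogomolov inequality that holds in the presence of singularities.
\end{abstract}

\maketitle

\section{Introduction}

Bogomolov \cite{Bog} showed that a stable bundle on a surface stays stable on every smooth hypersurface section whose degree is large compared with the discriminant. The bound was improved by Langer \cite{Lan04}, and Feyzbakhsh \cite{Fey} obtained a refinement by wall-crossing. Balaji and Koll\'ar \cite{BK} raised the problem of finding the optimal bound. In this paper we find it, and we prove that the same bound works for complete intersections of any codimension.

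Fix a smooth complex projective variety $X$ of dimension $n\geq2$ and an ample divisor $H$. For a torsion-free sheaf $E$ of rank $r$, put
\[
\mu(E)\coloneqq\frac{c_1(E).H^{n-1}}{rH^n},\qquad
\Delta(E)\coloneqq\big(2rc_2(E)-(r-1)c_1(E)^2\big).H^{n-2},\qquad
\bD(E)\coloneqq\frac{\Delta(E)}{r^2H^n}.
\]
Set $\epsilon=1$ if $r=2$ and $H^n=1$, and $\epsilon=0$ otherwise. A \emph{complete intersection of type} $(k_1,\dots,k_c)$, where $c\leq n-1$, is a subscheme of codimension $c$ of the form $D_1\cap\dots\cap D_c$ with $D_i\in|k_iH|$.

\begin{Thm}\label{thm.main}
Let $E$ be a $\mu$-stable torsion-free sheaf of rank $r\geq2$ on $X$. Let $Y\subset X$ be an integral complete intersection of type $(k_1,\dots,k_c)$ such that $E|_Y$ is torsion-free of rank $r$. Then $E|_Y$ is $\mu$-stable if
\begin{equation}\label{bound}
k_i>\frac{\Delta(E)+\epsilon}{2}\qquad\text{for all }i .
\end{equation}
\end{Thm}

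The variety $Y$ may have arbitrary singularities; stability on $Y$ is recalled in Section \ref{sec.background}. The hypothesis on $E|_Y$ always holds if $E$ is locally free, or if $E$ is reflexive and $c=1$.

For $c=1$, the best previous bound in terms of $r$, $H^n$ and $\Delta(E)$ is Langer's \cite[Theorem 5.2]{Lan04}, see also \cite[Corollary 4.4]{Fey}:
\begin{equation}\label{langer}
k>\frac{r-1}{r}\,\Delta(E)+\frac{1}{r(r-1)H^n}.
\end{equation}
It agrees with \eqref{bound} in rank two, and has a larger coefficient in all higher ranks. Restriction to a divisor in $|kH|$ multiplies $\Delta$ by $k$. So iterating \eqref{langer} requires $k_i>\frac{r-1}{r}k_1\cdots k_{i-1}\Delta(E)$, whereas \eqref{bound} does not depend on $i$ or $c$.

\subsection*{Divisors}
For a $\mu$-stable sheaf $E$, let $\delta(E)$ be the least positive value of $|\mu(F)-\mu(E)|$, where $F$ is a subsheaf or a quotient of $E$ of positive rank. Let $\tD(E)=\mu(E)^2-2\ch_2(E).H^{n-2}/(rH^n)$. The Hodge index theorem gives $\tD(E)\geq\bD(E)$. By \cite[Theorem 1.1]{Fey}, a $\mu$-stable reflexive sheaf $E$ is $\mu$-semistable on all integral $D\in|kH|$ when
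\begin{equation}\label{fey}
k\geq\frac{r+2}{\sqrt{r+1}}\sqrt{\tD(E)}\qquad\text{and}\qquad \frac k2+\sqrt{\frac{k^2}{4}-\tD(E)}\geq\frac{\tD(E)}{\delta(E)},
\end{equation}
and $\mu$-stable when both inequalities are strict. We also use the invariant
\begin{equation}\label{segre}
s(E)\coloneqq\min\big\{\rk(F)\big(\mu(E)-\mu(F)\big)\colon F\subset E,\ 0<\rk F<\rk E\big\}.
\end{equation}
The number being minimised equals $\rk(E/F)(\mu(E/F)-\mu(E))$, so $s(E)\geq\frac r2\delta(E)$.

\begin{Thm}\label{thm.divisor}
Let $E$ be a $\mu$-stable reflexive sheaf of rank $r\geq2$, and let $D\in|kH|$ be integral. Then $E|_D$ is $\mu$-stable in each of the following cases:
\begin{enumerate}
\item $k>\delta(E)+\bD(E)/\delta(E)$;
\item $k>t+r\bD(E)/(2t)$ for some $0<t\leq s(E)$;
\item $\Delta(E)+\epsilon\geq2r$ and $k>r\big\lfloor(\Delta(E)+\epsilon)/(2r)\big\rfloor$.
\end{enumerate}
If $k$ equals the bound in \textup{(a)} or \textup{(b)}, then $E|_D$ is $\mu$-semistable.
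\end{Thm}

Part (a) shows that the first condition in \eqref{fey} can be dropped; see Remark \ref{rem.fey}.

\subsection*{Optimality}
The strict inequality in \eqref{bound} cannot be relaxed in any rank, dimension or codimension.

\begin{Thm}\label{thm.sharp}
Fix $n\geq2$ and $r\geq2$.
\begin{enumerate}
\item For every $\ell\geq1$ there are a polarised $n$-fold $(X,H)$ with $H^n>1$ and a $\mu$-stable reflexive sheaf $E$ of rank $r$, locally free if $r\geq n$, with $\Delta(E)=2r\ell$ and the following property. For all $1\leq c\leq n-1$ and $k_1,\dots,k_{c-1}\geq1$, there is an integral complete intersection $Y$ of type $(k_1,\dots,k_{c-1},r\ell)$ such that $E|_Y$ is torsion-free of rank $r$ but not $\mu$-stable.
\item For $r=2$ and every $\ell\geq1$, some $\mu$-stable reflexive sheaf on $(\PP^n,\cO(1))$ with $\Delta(E)=4\ell-1$ has the same property.
\item Let $(X,H)$ be any smooth polarised surface, and let $g$ be the least positive degree of a divisor on $X$. There is a constant $\gamma$, and there are $\mu$-stable bundles $E$ of rank $r$ with $\Delta(E)$ arbitrarily large, each of which fails to be $\mu$-stable on a smooth curve in some $|kH|$ with $k\geq\Delta(E)/(2g)-\gamma$.
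\end{enumerate}
\end{Thm}

Fix $n$, $r$ and $\Delta_0\geq2r$, and consider all $\mu$-stable reflexive sheaves of rank $r$ on polarised $n$-folds with $\Delta(E)+\epsilon\leq\Delta_0$. By the three theorems, the largest $k$ for which one of them loses stability on an integral divisor in $|kH|$ is exactly $r\lfloor\Delta_0/(2r)\rfloor$. In higher codimension we determine this largest value only when $2r$ divides $\Delta_0$. The factor $g$ in (c) is matched by Theorem \ref{thm.general}, a more precise form of Theorem \ref{thm.main}.

\subsection*{Method of the proof of Theorem \ref{thm.main}}
Suppose first that $Y\in|kH|$ is a divisor and that $Q$ is a destabilising quotient of $E|_Y$. Let the Harder--Narasimhan factors of $\ker(E\to Q)$ have ranks $r_i$ and slopes $\mu(E)-x_i$. Bogomolov's inequality gives
\[
\sum r_ix_i(k-x_i)\leq r\bD(E).
\]
Stability of $E$ keeps the $x_i$ away from both ends of the interval $[0,k]$. Each end contributes to the sum, and this produces the coefficient $\frac12$.

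In higher codimension we regard $Y$ as a divisor in a complete intersection $S\supset Y$, which we take to be the generic member of a family. Over the function field of the family, all divisor classes on $S$ come from $X$. Hence the slopes of subsheaves of $E|_S$ have the same denominators as on $X$, and induction on the codimension loses nothing. If $Y$ is singular, then $S$ is normal but may be singular too. We prove the required Bogomolov inequality on $S$ by reduction modulo $p$, using the flatness of the Frobenius morphism of $X$.

\subsection*{Related work}
The use of the sheaf $\ker(E\to Q)$ goes back to Bogomolov; see \cite{Bog}, \cite[Section 7.3]{HL} and \cite{Lan04}. Du and Sun \cite[Section 2]{DS} recently estimated its Harder--Narasimhan factors one at a time, as we do in Proposition \ref{prop.sum}, in the case $H^n=k=1$ and $\ch_2(E).H^{n-2}=0$. Kopper \cite{Kop} applies the method of \cite{Fey} to other curve classes on surfaces. Langer's theorem also covers nef polarisations and positive characteristic, which we do not treat. He has extended it, along with Bogomolov's inequality, to normal varieties \cite{Lan26}. His second Chern class differs from the one in Proposition \ref{prop.bogomolov} by local Riemann--Roch terms at the singularities.

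Paoletti \cite{Pao} proved restriction theorems for rank two bundles on $\PP^3$ and smooth space curves. The idea of moving a surface through a fixed complete intersection curve, in order to control a destabilising subsheaf, appears there and in Lazarsfeld's gonality bound \cite{Laz}. Picard groups of generic complete intersections were used by Mehta and Ramanathan \cite{MR}. Proving Bogomolov's inequality by reduction modulo $p$ is an idea of Gieseker \cite{Gie}.

\section{Sheaves on complete intersections}\label{sec.background}

Since we will pass to generic members of families, in Sections \ref{sec.background}--\ref{sec.ci} the ground field is any extension $K$ of $\C$, and $X$ is smooth, projective and geometrically connected over $K$. Integrality and stability are understood over $K$.

Let $S\subset X$ be a complete intersection of type $(k_1,\dots,k_c)$, with equations $f_i\in H^0(X,k_iH)$. We allow $c=0$, which means $S=X$. Put $m=\dim S=n-c$ and $d_S=k_1\cdots k_cH^n$. The scheme $S$ is Cohen--Macaulay. It is geometrically connected by the Koszul complex and Kodaira vanishing. We regard sheaves on $S$ as sheaves on $X$, and all Chern characters are taken on $X$.

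If $S$ is integral, the degree of a coherent sheaf $F$ on $S$ is the integer defined by
\[
\chi(F(aH))-\rk(F)\,\chi(\cO_S(aH))=\deg(F)\,\frac{a^{m-1}}{(m-1)!}+\text{lower order terms in }a .
\]
It is additive. If $S$ is normal, it equals $c_1(F).H^{m-1}$, where $c_1(F)\in\Cl(S)$. For $\rk F>0$ we put $\mu(F)=\deg(F)/(d_S\rk F)$. Up to a positive constant, this is the slope used in \cite{Fey,HL}.

\begin{Def}
A sheaf $F$ on $S$ is $\mu$-(semi)stable if it is torsion-free and $\mu(Q)>(\geq)\,\mu(F)$ for each quotient $Q$ with $0<\rk Q<\rk F$. For $\mu$-stable $F$ of rank at least two, we define $s(F)$ by \eqref{segre}.
\end{Def}

Harder--Narasimhan (HN) filtrations exist and commute with extension of the ground field \cite[Sections 1.3 and 1.6]{HL}.

We need a substitute for the Chern character on $S$. Fix a $\Q$-divisor $B$ on $X$. For a coherent sheaf $F$ on any complete intersection $S$, and $0\leq j\leq m$, set
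\[
\tau_S(F)\coloneqq\ch(F)\,e^{-B}\prod_{i=1}^c\frac{k_iH}{1-e^{-k_iH}},\qquad
v^S_j(F)\coloneqq\frac{H^{m-j}.\tau_S(F)_{c+j}}{d_S},
\]
where the subscript denotes the part of codimension $c+j$. These numbers are additive in $F$.

\begin{Lem}\label{lem.v}\leavevmode
\begin{enumerate}
\item If $E$ is a sheaf on $X$ with $\Tor_i(E,\cO_S)=0$ for $i>0$, then $v_j^S(E|_S)=H^{n-j}.(\ch(E)e^{-B})_j/H^n$.
\item Suppose $m\geq2$, and let $Y\subset S$ be a divisor cut out by a section of $\cO_X(kH)$. For a sheaf $Q$ on $Y$,
\[
v_0^S(Q)=0,\qquad v_1^S(Q)=k\,v_0^Y(Q),\qquad v_2^S(Q)=k\,v_1^Y(Q)-\tfrac{k^2}{2}\,v_0^Y(Q).
\]
If $S$ is integral and $F$ is torsion-free on $S$, then $v_j^Y(F|_Y)=v_j^S(F)$ for $j\leq m-1$.
\item If $S$ is integral, then $v_0^S(F)=\rk F$ and $v_1^S(F)=\deg(F)/d_S-\rk(F)\,B.H^{n-1}/H^n$.
\end{enumerate}
\end{Lem}

\begin{proof}
In (a), the Koszul complex gives $\ch(E|_S)=\ch(E)\prod(1-e^{-k_iH})$.

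In (b), we have $d_Y=kd_S$ and $\tau_S(Q)=\tau_Y(Q)(1-\frac k2H+\cdots)$, and $\tau_Y(Q)$ starts in codimension $c+1$. This gives the three formulae. Also $\ch(F|_Y)=\ch(F)(1-e^{-kH})$, so $\tau_Y(F|_Y)=kH\,\tau_S(F)$.

Part (c) holds for $\cO_S$ by (a), and for sheaves of dimension less than $m$ by Hirzebruch--Riemann--Roch on $X$. These sheaves generate the Grothendieck group of coherent sheaves on $S$.
\end{proof}

\section{A Bogomolov inequality on normal complete intersections}

In this section we show that the invariants $v_j=v_j^S$ satisfy Bogomolov's inequality with no error term from the singularities of $S$. We use two known results.
\begin{itemize}
\item (Flenner, \cite[Theorem 7.1.1]{HL}) Consider a normal projective variety of dimension at least two over an algebraically closed field of characteristic zero. A $\mu$-semistable sheaf on it is $\mu$-semistable on a general member of $|aH|$, for $a$ sufficiently large and divisible.
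\item (\cite{SB}, \cite[Theorem 3.1]{Sun}) Let $V$ be a semistable bundle of rank $\rho$ on a smooth projective curve of genus $g_C\geq2$ in characteristic $p$. Then the HN slopes (degree over rank) of the Frobenius pull-back of $V$ differ by at most $(\rho-1)(2g_C-2)$.
\end{itemize}

\begin{Prop}\label{prop.bogomolov}
Let $S\subset X$ be a normal complete intersection of dimension at least two, and let $F$ be a $\mu$-semistable sheaf on $S$. Then, for every choice of $B$,
\[
v_1(F)^2\geq2v_0(F)v_2(F).
\]
\end{Prop}

\begin{proof}
\textbf{Step 1.} We may assume that $K$ is algebraically closed. Adding a rational multiple of $H$ to $B$ does not change $v_1^2-2v_0v_2$, so we may assume $v_1(F)=0$. We must then prove $v_2(F)\leq0$. General hypersurface sections of $S$ are normal, so by Flenner's theorem and Lemma \ref{lem.v}(b) we may assume that $S$ is a surface. Thus $c=n-2$.

Let $\rho=\rk F$, and let $\Sigma$ be the finite set of points where $S$ is singular or $F$ is not locally free. By Flenner's theorem, there is a smooth curve $C\subset S\setminus\Sigma$ of genus at least two, cut out by a multiple of $H$, such that $F|_C$ is semistable. Choose $N>0$ with $NB$ integral.

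Spread out all these data, and a finite locally free resolution of $F$ on $X$, over a finitely generated subring of $K$. After localising this ring, every geometric fibre has the same intersection numbers and has the following properties: $X$ is smooth, $S$ is a normal complete intersection, $F$ is torsion-free on $S$ and locally free off the finite set $\Sigma$, the curve $C$ is smooth and avoids $\Sigma$, and $F|_C$ is semistable. Such fibres exist in all large characteristics $p$. We now work on one of them and keep the same notation. All implied constants below are independent of $p$.

Let $\phi$ and $\phi_S$ be the absolute Frobenius morphisms of $X$ and $S$. Put $p'=N\lfloor p/N\rfloor$ and
\[
M=\phi^*F\otimes\cO_X(-p'B),\qquad F'=(\phi_S^*F)^{\vee\vee}\otimes\cO_X(-p'B),
\]
where duals are taken on $S$. Since $v_1(F)=0$, we have $\deg F'=(p-p')\deg F=O(1)$.

As $X$ is smooth, $\phi$ is flat. So a locally free resolution of $F$ pulls back to one of $\phi^*F$, and $\ch_j(\phi^*F)=p^j\ch_j(F)$. The same holds for $\cO_S$. Hirzebruch--Riemann--Roch gives
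\begin{equation}\label{rr}
\chi(M)-\rho\,\chi(\phi^*\cO_S)=p^n\!\int_X\!\big(\ch(F)e^{-B}-\rho\ch(\cO_S)\big)+O(p^{n-1})=p^nd_S\,v_2(F)+O(p^{n-1}).
\end{equation}
For the second equality, note that the integrand is $\tau_S(F)-\rho[S]$ times a power series in $H$ with constant term $1$, and that $v_0(F)-\rho=v_1(F)=0$.

\textbf{Step 2.} We compare $M$ with $F'$. The sheaf $M$ is killed by $f_1^p,\dots,f_c^p$. List the monomials $f_1^{\alpha_1}\cdots f_c^{\alpha_c}$ with $0\leq\alpha_i<p$ as $u_1,\dots,u_{p^c}$, in an order for which $\sum\alpha_i$ is non-increasing. Then $u_j$ is a section of $\cO_X(a_jH)$ with $a_j=O(p)$. Since the $f_i$ form a regular sequence, the ideals $(u_1,\dots,u_j)$ filter $\phi^*\cO_S=\cO_X/(f_1^p,\dots,f_c^p)$ with successive quotients $\cO_S(-a_jH)$. Hence
\begin{equation}\label{chiO}
\chi(\phi^*\cO_S)=\sum_j\chi(\cO_S(-a_jH)).
\end{equation}
On $U=X\setminus\Sigma$, the sheaf $M$ is locally free over $\phi^*\cO_S$. So the same ideals filter $M|_U$ with quotients $F'(-a_jH)|_U$. Let $M_j$ be the largest subsheaf of $M$ extending the $j$-th step of this filtration.

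The sheaf $F$ has positive depth at closed points, so it has local projective dimension at most $n-1$ on $X$. By flatness of $\phi$ the same is true of $M$. Thus $M$ has no non-zero subsheaf of finite length, and $M_0=0$. By maximality of $M_{j-1}$, the quotient $M_j/M_{j-1}$ has no sections supported on $\Sigma$. It therefore embeds in the direct image of its restriction to $U$. As $S$ is normal and $F'$ is reflexive, this direct image is $F'(-a_jH)$. The cokernel has finite length, so
\[
\chi(M)\leq\sum_j\chi(F'(-a_jH)).
\]
Subtracting $\rho$ times \eqref{chiO} and using the definition of degree, we obtain
\begin{equation}\label{compare}
\chi(M)-\rho\,\chi(\phi^*\cO_S)\leq\sum_j\big(\chi(F')-\rho\,\chi(\cO_S)-a_j\deg F'\big)=p^{n-2}\chi(F')+O(p^{n-1}).
\end{equation}

\textbf{Step 3.} We bound $\chi(F')$ from above. By Serre duality, $\chi(F')\leq h^0(F')+h^0(F'^\vee\otimes\omega_S)$. Let $V$ be either of these two sheaves. The bundle $F'|_C$ is a twist of the Frobenius pull-back of $F|_C$, and has bounded degree. By the second result quoted above, the HN slopes of $V|_C$ are at most some constant $\lambda$ independent of $p$.

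A rank $\rho$ bundle on $C$ with HN slopes at most $\nu$ has at most $\rho\max\{0,\nu+1\}$ independent sections. Since $H^0(V(-jC))=0$ for $j\gg0$, we get
\[
h^0(V)\leq\sum_{j\geq0}h^0\big(V(-jC)|_C\big)\leq\rho\sum_{j\geq0}\max\{0,\lambda+1-jC^2\}=O(1).
\]
Now \eqref{rr} and \eqref{compare} give $p^nd_S\,v_2(F)\leq O(p^{n-1})$. Letting $p\to\infty$ shows $v_2(F)\leq0$.
\end{proof}

\section{Restriction to a divisor}\label{sec.divisor}

In this section we study restriction from a normal complete intersection to a divisor in it, and prove Theorem \ref{thm.divisor}. Let $E$ be a torsion-free sheaf of rank $r\geq2$ on $X$, and take $B=c_1(E)/r$. Let $S$ be a normal complete intersection of dimension at least two such that
\begin{equation}\label{setting}
\Tor_i(E,\cO_S)=0\ \text{ for }i>0,\qquad\text{and}\qquad E|_S\text{ is $\mu$-stable}.
\end{equation}
Let $Y\subset S$ be an integral divisor cut out by a section of $\cO_X(kH)$. By Lemma \ref{lem.v}, a sheaf $F$ of positive rank on $S$ or $Y$ has $v_1(F)=\rk(F)(\mu(F)-\mu(E))$. Moreover $E|_S$ and $E|_Y$ have rank $r$ and slope $\mu(E)$, and $v_2^S(E|_S)=-r\bD(E)/2$.

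Take a quotient $Q$ of $E|_Y$ of rank $0<\rho<r$, and put
\[
q\coloneqq\rho\big(\mu(Q)-\mu(E)\big),\qquad G\coloneqq\ker(E|_S\to Q).
\]
Let $0=G_0\subset\dots\subset G_h=G$ be the HN filtration. Write $r_i$ and $\mu(E)-x_i$ for the rank and slope of $G_i/G_{i-1}$, so that $x_1<\dots<x_h$. Define
\[
\Phi\coloneqq\sum_{i=1}^hr_ix_i(k-x_i).
\]

\begin{Prop}\label{prop.sum}
We have $0<x_i<k$ for all $i$, and
\begin{equation}\label{key}
\sum r_ix_i=\rho k,\qquad\Phi\leq r\bD(E)+2kq .
\end{equation}
\end{Prop}

\begin{proof}
Lemma \ref{lem.v}(b) gives $v_1^S(G)=-\rho k$, which is the equality in \eqref{key}. It also gives
\[
2v_2^S(G)=-r\bD(E)-2kq+\rho k^2 .
\]
Applying Proposition \ref{prop.bogomolov} to each HN factor, we get $2v_2^S(G)\leq\sum r_ix_i^2$. As $\rho k^2=k\sum r_ix_i$, the inequality in \eqref{key} follows.

If $h=1$, then $x_1=\rho k/r$ lies in $(0,k)$. Suppose $h\geq2$. Then $G_1\subset E|_S$ has rank less than $r$, so $x_1>0$. The subsheaf $E|_S(-kH)\subset G$ has full rank, so its image $I$ in $G/G_{h-1}$ has rank $r_h<r$. Therefore
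\begin{equation}\label{last}
\mu(E)-k<\mu(I)\leq\mu(G/G_{h-1})=\mu(E)-x_h ,
\end{equation}
and $x_h<k$.
\end{proof}

The next lemma bounds $\Phi$ from below.

\begin{Lem}\label{lem.lower}
Either $\Phi\geq k^2/2$, or some $G_j$ has rank $r-\rho$ and the number $a=(r-\rho)(\mu(E)-\mu(G_j))$ satisfies
\[
0<a<\frac k2\qquad\text{and}\qquad\Phi\geq2a(k-a).
\]
\end{Lem}

\begin{proof}
Put $y_i=\min\{x_i,k-x_i\}\in(0,\frac k2]$, so that $\Phi=\sum r_iy_i(k-y_i)$. Let $j$ be the number of indices $i$ with $x_i\leq\frac k2$, and set
\[
a=\sum_{i\leq j}r_iy_i,\qquad a'=\sum_{i>j}r_iy_i .
\]
Then $\Phi\geq\frac k2(a+a')$, so we are done if $a+a'\geq k$. Suppose $a+a'<k$. By \eqref{key}, the difference $a-a'=(\rho-r+\rk G_j)k$ is an integral multiple of $k$, so it vanishes. Hence $\rk G_j=r-\rho$, the number $a$ is the one in the statement, and $0<a=a'<\frac k2$. Each $y_i$ is at most $a$, so $\Phi\geq(a+a')(k-a)$.
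\end{proof}

\begin{Cor}\label{cor.step}
For $0<t\leq s(E|_S)$ we have $2kq\geq2t(k-t)-r\bD(E)$. In particular, if $E|_Y$ is torsion-free, then it is $\mu$-(semi)stable whenever
\[
k>(\geq)\ t+\frac{r\bD(E)}{2t}.
\]
\end{Cor}

\begin{proof}
We always have $k^2/2\geq2t(k-t)$. In the second case of Lemma \ref{lem.lower} we have $t\leq a<\frac k2$, so $2a(k-a)\geq2t(k-t)$. Thus $\Phi\geq2t(k-t)$ in both cases, and we conclude by \eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.divisor}]
Locally, a reflexive sheaf embeds in a free sheaf with torsion-free cokernel, so $E|_D$ is torsion-free. We apply the above with $S=X$ and $Y=D$. Part (b) is Corollary \ref{cor.step}.

For (a), write $\delta=\delta(E)$. The kernel of a surjection from $E$ onto a rank one sheaf on $D$ has slope $\mu(E)-k/r$, so
\begin{equation}\label{deltak}
\delta\leq k/r .
\end{equation}
As $G_1\subset E$, we have $x_1\geq\delta$. If $h\geq2$, then \eqref{last} gives $k-x_h\geq\delta$, because $I(kH)$ is a quotient of $E$. If $h=1$, then $k-x_1=(r-\rho)k/r\geq\delta$ by \eqref{deltak}. So all $x_i$ lie in $[\delta,k-\delta]$, and $\Phi\geq r\delta(k-\delta)$. Now \eqref{key} gives $2kq\geq r(\delta(k-\delta)-\bD(E))$, which proves (a) and its semistable version.

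For (c), note that the hypothesis forces $k>r$. Suppose $q\leq0$ for some $Q$. We will show
\begin{equation}\label{goal}
\Delta(E)+\epsilon\geq2r\lceil k/r\rceil ,
\end{equation}
which contradicts the hypothesis. Put $N=rH^n$. Then $\epsilon=\lfloor2/N\rfloor$, and \eqref{key} reads $N\Phi\leq\Delta(E)+2Nkq$.

If $\Phi\geq k^2/2$, then $\Delta(E)\geq rk^2/2$. This implies \eqref{goal}, because $k^2\geq2k+2\geq4\lceil k/r\rceil$ for $k\geq3$. Otherwise let $a$ be as in Lemma \ref{lem.lower}. Then
\[
Na=(r-\rho)\deg E-r\deg G_j
\]
is a positive integer.

\textbf{Case i.} If $Na\geq2$, then $\Phi\geq\frac4N(k-\frac2N)$. As $k\geq r+1$, we get
\[
\Delta(E)\geq4k-4\geq2(k+r-1)\geq2r\lceil k/r\rceil .
\]

\textbf{Case ii.} If $Na=1$, then $\rho\deg E\equiv-1\pmod r$. So the integer $Nkq=r\deg Q-k\rho\deg E$ is congruent to $k$ modulo $r$. Thus $k-Nkq$ is a multiple of $r$, and it is at least $k$. Since $N\Phi\geq2k-\frac2N$, we get
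\[
\Delta(E)+\tfrac2N\geq2(k-Nkq)\geq2r\lceil k/r\rceil .
\]
Taking integer parts gives \eqref{goal}.
\end{proof}

\begin{Rem}\label{rem.fey}
The second condition in \eqref{fey} says that $\delta(E)$ is at least the smaller root of $x(k-x)=\tD(E)$. Since $\delta(E)\leq k/2$ by \eqref{deltak}, it is equivalent to $k\geq\delta(E)+\tD(E)/\delta(E)$, and likewise with strict inequalities. So Theorem \ref{thm.divisor}(a) gives the conclusion of \cite[Theorem 1.1]{Fey} from this condition alone.
\end{Rem}

\section{Restriction to a complete intersection}\label{sec.ci}

In this section we prove Theorem \ref{thm.main}. Call a number $t>0$ \emph{admissible} for $E$ if $t\Z$ contains $\mu(E)$ and the slopes of all line bundles on $X$. For example, if $g$ is a positive integer dividing the degree of every divisor on $X$, then $t=g/(rH^n)$ is admissible.

\begin{Thm}\label{thm.general}
Let $E$ be a $\mu$-stable sheaf of rank $r\geq2$ on $X$, and let $t$ be admissible for $E$. Let $Y$ be an integral complete intersection of type $(k_1,\dots,k_c)$ such that $E|_Y$ is torsion-free of rank $r$. Then $E|_Y$ is $\mu$-stable if
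\[
k_i>t+\frac{r\bD(E)}{2t}\qquad\text{for all }i .
\]
\end{Thm}

For $t=g/(rH^n)$, the bound is $\frac{\Delta(E)}{2g}+\frac{g}{rH^n}$.

We will use the following standard fact. For a smooth variety, pull-back of line bundles is surjective when we pass to an open subset, to an affine bundle, or to the generic fibre of a dominant morphism; see \cite[Propositions 1.8 and 1.9]{Ful}.

Let $W$ be an affine space over $K$, and let $K'=K(W)$. The hypotheses of Theorem \ref{thm.general} are preserved by base change to $K'$. Indeed, $Y_{K'}$ is integral and $\Pic(X)\to\Pic(X_{K'})$ is surjective. A destabilising quotient of $E_{K'}$ would spread out to a flat family over a non-empty open subset of $W$, and so would destabilise $E$ at a $K$-point. The conclusion over $K'$ clearly implies the conclusion over $K$.

\begin{Lem}\label{lem.cover}
It suffices to prove Theorem \ref{thm.general} when $H$ is globally generated.
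\end{Lem}

\begin{proof}
Choose $b\geq2$ with $bH$ very ample, and let $W=H^0(X,bH)$ and $K'=K(W)$. Let $T$ be the total space of $\cO_X(H)$, with tautological section $y$, and consider
\[
\mathcal X=\{(x,y,w)\in T\times W\colon y^b=w(x)\}.
\]
This is an affine bundle over $T$. Its generic fibre $X'$ over $W$ is a smooth cyclic cover $\pi\colon X'\to X_{K'}$ of degree $b$. It is geometrically connected, as $\pi_*\cO_{X'}=\bigoplus_{j=0}^{b-1}\cO(-jH)$.

Let $H'$, $E'$ and $Y'$ be the pull-backs of $H$, $E$ and $Y$ to $X'$. Since $\mathcal X\to X$ is a composition of two affine bundles, $\Pic(X)\to\Pic(X')$ is surjective and $Y'$ is an integral complete intersection of type $(k_1,\dots,k_c)$. By flatness, $E'$ and $E'|_{Y'}$ are torsion-free of rank $r$. Pull-back preserves $\bD$ and the numbers $v_j$, hence also slopes. So $t$ is admissible for $E'$, and $E|_Y$ is $\mu$-stable if $E'|_{Y'}$ is.

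We claim that $E'$ is $\mu$-stable. Let $\sigma$ generate the Galois group of $\pi$. A saturated $\sigma$-invariant subsheaf of $E'$ is the pull-back of a subsheaf of $E_{K'}$: its generic fibre descends, and flat pull-back preserves saturation. Applying this to the maximal destabilising subsheaf shows that $E'$ is $\mu$-semistable.

Suppose $F\subset E'$ is saturated, with $0<\rk F<r$ and $\mu(F)=\mu(E')$. Since $(\sigma-1)E'\subset yE'$, the natural map $\sigma F\to E'/F$ has image in $y\cdot(E'/F)\cong(E'/F)(-H')$. The sheaves $\sigma F$ and $(E'/F)(-H')$ are $\mu$-semistable of slopes $\mu(E)$ and $\mu(E)-1$, so the map is zero. Thus $F$ is $\sigma$-invariant, which contradicts the stability of $E_{K'}$. This proves the claim.

Finally, $y\in H^0(X',H')$ vanishes only over the generic member of $|bH|$, and this member contains no component of the base locus of $|H|$. So the base locus of $|H'|$ is empty or has smaller dimension than that of $|H|$. After finitely many repetitions it is empty.
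\end{proof}

From now on we assume that $H$ is globally generated and that $c\geq1$. Order the equations $f_1,\dots,f_c$ of $Y$ so that $k_c$ is the smallest degree. Put
\[
W=\bigoplus_{i<c}H^0\big(X,(k_i-k_c)H\big),\qquad
\mathcal S=\{(x,w)\in X\times W\colon f_i(x)=w_i(x)f_c(x)\text{ for all }i<c\}.
\]
Let $K'=K(W)$, and let $S\subset X_{K'}$ be the generic fibre of $\mathcal S\to W$. The equation $f_c=0$ cuts out $Y_{K'}$ on $S$.

\begin{Prop}\label{prop.generic}
Under the hypotheses of Theorem \ref{thm.general}, the following hold.
\begin{enumerate}
\item $S$ is a normal integral complete intersection of type $(k_1,\dots,k_{c-1})$.
\item The map $\Pic(X)\to\Cl(S)$ is surjective.
\item $E_{K'}|_S$ is torsion-free of rank $r$, and $\Tor_i(E_{K'},\cO_S)=0$ for $i>0$.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $\mathcal S^\circ$ and $S^\circ=S\setminus Y_{K'}$ be the open subsets where $f_c\neq0$. As each $(k_i-k_c)H$ is globally generated, $\mathcal S^\circ$ is an affine bundle over $\{f_c\neq0\}\subset X$.

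(a) Each component of $S$ has dimension at least $n-c+1$. It meets the ample divisor $\{f_c=0\}$ inside $Y_{K'}$, so it has dimension exactly $n-c+1$. Hence $S$ is a complete intersection and $S^\circ$ is dense in it. Being the generic fibre of $\mathcal S^\circ\to W$, the scheme $S^\circ$ is regular and integral. Also $S$ is regular at the generic point of the reduced Cartier divisor $Y_{K'}$. Since $S$ is Cohen--Macaulay, it is normal by Serre's criterion.

(b) The maps $\Pic(X)\to\Pic(\mathcal S^\circ)\to\Pic(S^\circ)=\Cl(S^\circ)$ are surjective. The kernel of $\Cl(S)\to\Cl(S^\circ)$ is generated by the prime divisor $Y_{K'}$, whose class is $k_cH$.

(c) The morphism $S^\circ\to X$ is flat, so the claims hold on $S^\circ$. At a point of $Y_{K'}$, let $M$ be the stalk of $E_{K'}$ and let $J$ be the ideal of $Y_{K'}$. It is generated by
\begin{equation}\label{sequence}
f_1-w_1f_c,\ \dots,\ f_{c-1}-w_{c-1}f_c,\ f_c .
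\end{equation}
These generators define a surjection $(M/JM)[z_1,\dots,z_c]\to\bigoplus_jJ^jM/J^{j+1}M$. Since $E|_Y$ has rank $r$, the sheaf $E_{K'}$ is free at the generic point of $Y_{K'}$, so the surjection is an isomorphism there. Its source is torsion-free over $Y_{K'}$, so it is an isomorphism. Thus \eqref{sequence} is $M$-quasi-regular, and hence $M$-regular \cite[Theorem 16.3]{Mat}.

This gives the vanishing of the $\Tor_i$ along $Y_{K'}$. It also shows that $f_c$ is a non-zero-divisor on $E_{K'}|_S$. The torsion of $E_{K'}|_S$ is supported on $\{f_c=0\}$, so it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.general}]
By Lemma \ref{lem.cover} we may assume that $H$ is globally generated. We use induction on $c$, for all ground fields at once. The case $c=0$ is trivial. For $c\geq1$, take $S$ as above. By Proposition \ref{prop.generic}(a) and (c), the induction hypothesis over $K'$ applies to $S$. So $E_{K'}|_S$ is $\mu$-stable, and \eqref{setting} holds.

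Let $F\subset E_{K'}|_S$ have rank strictly between $0$ and $r$. By Proposition \ref{prop.generic}(b), $c_1(F)$ is the restriction of some $L\in\Pic(X)$, and then $\rk(F)\mu(F)=\mu(L)$. Therefore
\[
\rk(F)\big(\mu(E)-\mu(F)\big)=\rk(F)\mu(E)-\mu(L)\in t\Z .
\]
This number is positive by stability, so $s(E_{K'}|_S)\geq t$. Corollary \ref{cor.step} with $k=k_c$ now shows that $E_{K'}$ is $\mu$-stable on $Y_{K'}$. Hence $E|_Y$ is $\mu$-stable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Apply Theorem \ref{thm.general} with $t=1/(rH^n)$. Its condition becomes $2k_i>\Delta(E)+2/(rH^n)$. Since $\Delta(E)$ is an integer and $\epsilon=\lfloor2/(rH^n)\rfloor$, this is equivalent to \eqref{bound}.
\end{proof}

\section{Optimality of the bound}

We return to $K=\C$. Let $g$ be the least positive degree of a divisor on $X$. All our examples come from the following form of Serre's construction.

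\begin{Lem}\label{lem.serre}
Let $A$ be a vector bundle of rank $r-1\geq1$ and degree $-g$, all of whose non-zero subsheaves have negative degree. Let $Z\subset X$ be non-empty and smooth of pure codimension two, and put $\ell=Z.H^{n-2}$. Consider an extension
\[
0\to A\to E\to I_Z\to0
\]
whose image $\eta$ in $H^0(\mathcal Ext^1(I_Z,A))=H^0(Z,A\otimes\det N_{Z/X})$ is non-zero on every component of $Z$. Then $E$ is reflexive and $\mu$-stable, it is locally free away from the zeros of $\eta$, and
\[
\Delta(E)=2r\ell+\big(2rc_2(A)-(r-1)c_1(A)^2\big).H^{n-2}.
\]
If $D\in|kH|$ is integral and contains $Z$, and $kg\leq r\ell$, then $E|_D$ has a torsion-free quotient $Q$ of rank one with $\mu(Q)\leq\mu(E)$.
\end{Lem}

\begin{proof}
Let $u,v$ be local equations of $Z$ and $\tilde\eta$ a local lift of $\eta$. Locally $E$ is the cokernel of $(v,-u,\tilde\eta)\colon\cO_X\to\cO_X^{\oplus2}\oplus A$. So $E$ has projective dimension at most one, and it is locally free away from the zeros of $\eta$. These have codimension at least three in $X$, so $E$ is reflexive. The formula for $\Delta(E)$ follows from $c_1(E)=c_1(A)$ and $c_2(E)=c_2(A)+[Z]$.

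Let $F\subset E$ be saturated with $0<\rk F<r$. Its image in $I_Z$ has degree at most $0$. So if $F\cap A\neq0$, then $\deg F<0$. If $F\cap A=0$, then $F$ is reflexive of rank one, hence invertible, and it embeds in $I_Z\subsetneq\cO_X$. Again $\deg F<0$. In both cases $\deg F\leq-g=\deg E$, which gives $\mu(F)<\mu(E)$.

Finally, the ideal sheaf $Q$ of $Z$ in $D$ is a quotient of $E|_D$, and $\mu(Q)=-\ell/(kH^n)\leq-g/(rH^n)=\mu(E)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.sharp}]
(a) Let $C$ be an elliptic curve and $X=C\times\PP^{n-1}$. Write $f$ for a fibre over $C$ and $\xi$ for the pull-back of a hyperplane. The divisor $H=\xi+3f$ is very ample, with $H^n=3n$ and $f.H^{n-1}=1$. Thus $g=1$.

Let $A$ be the pull-back of a stable bundle on $C$ of rank $r-1$ and degree $-1$ \cite{Ati}. The class $H^{n-1}$ is the sum of $[C\times\mathrm{pt}]$ and a positive multiple of a line in a fibre. A non-zero subsheaf of $A$ has negative degree on a general curve of the first kind, and non-positive degree on a general curve of the second kind. So $A$ satisfies the hypothesis of Lemma \ref{lem.serre}.

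Let $Z=P\times\Lambda$, where $P\subset C$ consists of $\ell$ points and $\Lambda\subset\PP^{n-1}$ is a hyperplane. Then $Z.H^{n-2}=\ell$. On each component of $Z$ we have $A\otimes\det N_{Z/X}\cong\cO_\Lambda(1)^{\oplus(r-1)}$. A general section $\eta$ is non-zero on each component, and has no zeros if $r\geq n$. It comes from an extension because $H^2(X,A)=0$. As $c_1(A)^2=c_2(A)=0$, the resulting sheaf $E$ has $\Delta(E)=2r\ell$.

Put $k=r\ell$. Since $k\geq2$ and $3(k-1)-\ell\geq2$, the sheaf $I_Z((k-1)H)$ is globally generated. So the divisors in $|kH|$ containing $Z$ define an embedding of $X\setminus Z$. By Bertini's theorem, a general such divisor $D$ is integral away from $Z$. It is Cohen--Macaulay and $Z$ has codimension two, so $D$ is integral. Lemma \ref{lem.serre} gives a rank one quotient $Q$ of $E|_D$ with $\mu(Q)\leq\mu(E)$.

Now let $Y$ be the intersection of $D$ with general members of $|k_1H|,\dots,|k_{c-1}H|$. Then $Y$ is integral, and $E$ and $Q$ remain torsion-free of ranks $r$ and $1$ at each step \cite[Corollary 1.1.14]{HL}. By Lemma \ref{lem.v} their slopes do not change. Hence $E|_Y$ is not $\mu$-stable.

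(b) On $\PP^n$, take $A=\cO(-1)$ and let $Z$ be a smooth hypersurface of degree $\ell$ in a hyperplane. Then $A\otimes\det N_{Z/X}=\cO_Z(\ell)$ and $H^2(A)=0$, so Lemma \ref{lem.serre} gives a sheaf $E$ with $\Delta(E)=4\ell-1$. As $I_Z(2\ell-1)$ is globally generated, we can choose $D$ of degree $2\ell$, and then $Y$, as in (a).

(c) Fix a $\mu$-stable bundle $A$ of rank $r-1$ and degree $-g$ \cite[Section 5.2]{HL}, and put $V=A^\vee\otimes\omega_X$. For $\ell\gg0$, let $k=\lfloor r\ell/g\rfloor$, take a smooth curve $D\in|kH|$, and let $Z$ consist of $\ell$ general points of $D$. We have $H^0(V(-D))=0$ and $\ell>h^0(V)$. So no non-zero section of $V$ vanishes at $\ell-1$ points of $Z$.

It follows that the connecting map $V|_z\to H^1(V\otimes I_Z)$ is injective for each $z\in Z$. By Serre duality, $\operatorname{Ext}^1(I_Z,A)$ surjects onto each stalk of $\mathcal Ext^1(I_Z,A)$. For a general extension, $\eta$ therefore has no zeros. By Lemma \ref{lem.serre}, $E$ is a $\mu$-stable bundle which is not $\mu$-stable on $D$, and $\Delta(E)-2r\ell$ is independent of $\ell$. As $k>r\ell/g-1$, the claim follows.
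\end{proof}

\end{document}
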